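\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Loops}{\mathscr{O}}
\newcommand{\Alc}{\mathscr{W}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorem-definition}[theorem]{Theorem-Definition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
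\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum Yang--Mills theory on quantum tori]{Convergence of Gauge Theories on Fuzzy Tori to Quantum Yang--Mills Theory on Quantum Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gauge theory on a fuzzy two-torus is the twisted Eguchi--Kawai model, an integral over two unitary matrices which was proposed as a non-perturbative definition of noncommutative Yang--Mills theory. We prove that this model has a continuum limit, for every coupling constant, every rank and every limiting quantum two-torus: its closed and open Wilson lines converge jointly in law. We construct the limit explicitly, as a random connection on the quantum torus built from Brownian loops conditioned to avoid their own translates. The limit is the same for the Wilson and heat kernel actions, does not depend on the approximating sequence, and is continuous in the deformation parameter. We also prove the instanton expansion of Paniak and Szabo for its partition function.
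\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Problem}

Much of the interest of a matrix model lies in its limit. For fuzzy tori, the limit of the geometry is now well understood. Latr\'emoli\`ere proved in \cite{Lat21} that they converge to quantum tori as spectral triples, and in \cite{Lat26} he reached an amplification of the flat triple by means of twisted triples. However, quantum tori entered string theory as the carriers of a \emph{quantum gauge theory} \cite{CDS,SW}, and the convergence of a geometry does not control functional integrals over the fields which live on it. In this paper we construct this gauge theory in dimension two, and we prove that the matrix models converge to it.

The quantum torus $\A_\theta$ is generated by two unitaries with $uv=\exp(2i\pi\theta)vu$. It has a canonical trace $\tau$ and two canonical derivations $\partial_1,\partial_2$. A connection on the free module of rank $r$ is a pair of skew-adjoint elements $A_1,A_2$ of $M_r(\A_\theta)$. Quantum Yang--Mills theory with coupling $g>0$ is the formal measure
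\begin{equation}\label{formal-eq}
\exp\Big(-\frac{r}{8\pi^2g^2}\,\tau(F^\ast F)\Big)\,dA_1\,dA_2,\qquad F=\partial_1A_2-\partial_2A_1+[A_1,A_2],
\end{equation}
on connections modulo gauge transformations. It is not Gaussian, even in rank one. The minima and the critical points of the action were determined by Connes and Rieffel \cite{CR,Rieffel90}.

Ambj{\o}rn, Makeenko, Nishimura and Szabo \cite{AMNS} proposed to define Expression (\ref{formal-eq}) as a limit of lattice gauge theories on fuzzy tori. If $p/n$ is in lowest terms, and $pq\equiv 1 \bmod n$, then the theory on the fuzzy torus with parameter $p/n$ is the twisted Eguchi--Kawai model of Gonz\'alez-Arroyo and Okawa \cite{GO}:
\begin{equation}\label{TEK-eq}
\exp\Big(\frac{n^3}{4\pi^2g^2}\,\Re\Tr\big(e^{-2i\pi q/n}\,T_1T_2T_1^\ast T_2^\ast\big)\Big)\,dT_1\,dT_2,\qquad T_1,T_2\in U(rn).
\end{equation}
When $p=r=1$, the action is minimized by the clock and shift matrices from which the Dirac operators of \cite{Lat21} are built. The observables are the closed and open Wilson lines \cite{IIKK}. These are traces of words in $T_1$ and $T_2$ whose length grows like $n$, so the problem lies outside the usual planar limit of matrix integrals.

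On classical surfaces, the Yang--Mills measure was constructed by Driver, Sengupta, L\'evy and others \cite{Driver,Sengupta,Levy}. These constructions cut the surface into faces, which cannot be done with a simple C*-algebra. For quantum tori, the closest work is that of Paniak and Szabo \cite{PS1,PS2}. At the level of rigor of theoretical physics, they derived an instanton expansion of the partition function, and expansions for correlators of straight open Wilson lines; see also \cite{GS} for the relation with Expression (\ref{TEK-eq}). Numerical evidence for a continuum limit, in the scaling appropriate to the Moyal plane, is given in \cite{BHN}. Rigorous measures have been obtained for scalar fields on the Moyal plane with a harmonic potential \cite{Wang,SWW}. We are not aware of an earlier construction of a Yang--Mills measure on an irrational quantum torus, or of a proof that the Wilson lines of Expression (\ref{TEK-eq}) have a continuum limit.

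\medskip

\emph{We will prove that, for every $\theta\in\R$, every rank $r$ and every $g>0$, the Wilson lines of the model (\ref{TEK-eq}) converge jointly in law, as $n\to\infty$ and $p/n\to\theta$, to the Wilson lines of an explicit random connection on $\A_\theta$.} This is Theorem (\ref{main-thm}). No counterterm and no Diophantine condition is needed, and the limit is continuous in $\theta$. We work throughout on the two-torus; we do not treat the infinite volume limit or higher dimensions.

\subsection{The Yang--Mills Measure}

Let us describe the limit in rank one. We regard $v$ as the function $s\mapsto\exp(2i\pi s)$ on $\R/\Z$. Let $x$ be a Brownian loop, with variance $g^2$ per unit time, conditioned by
\begin{equation}\label{avoid-eq}
\forall s\in\R/\Z\qquad x(s)<1+x(s+\theta).
\end{equation}
Thus the graph of $x$ avoids its translate by $(-\theta,1)$. The connection is
\begin{equation*}
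A_1=-2i\pi\,x(s),\qquad A_2=2i\pi\omega+\sum_{b\neq0}\frac{g\,\eta_b(s)}{|b+x(s+b\theta)-x(s)|}\,u^b,
\end{equation*}
where $\omega$ is uniform in $[0,1]$, and the $\eta_b$ are complex white noises, independent except for the requirement that $A_2$ be skew-adjoint. Up to an explicit factor, the partition function is the probability of the event (\ref{avoid-eq}). \emph{We will prove that this probability is given by the instanton sum of Paniak and Szabo.} In particular, that alternating series is strictly positive at every coupling.

We use several known ideas. Diagonalizing one component of the connection turns Yang--Mills theory on a classical cylinder into a system of free fermions \cite{MP,BT}, or of non-colliding Brownian motions \cite{Dyson,HW,FMS}. The motion of the eigenvectors is given by a skew product decomposition \cite{PR}. Shepp \cite{Shepp} treated a condition similar to (\ref{avoid-eq}) by cutting one Brownian path into non-colliding pieces. Our starting observation is that the twist in Expression (\ref{TEK-eq}) glues the $rn$ eigenvalue paths into only $r$ loops, whose law depends on $n$ only through $p/n$.

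The main analytic difficulty is then to define holonomies. They solve equations driven by all the translates $\eta_b(s+a\theta)$, $a\in\Z$, of the same noises. When $\theta$ is irrational, these translates are not independent on any interval of time, however short, so It\^o's theory does not apply. We use a Wick expansion which converges for short paths, uniformly in $n$, and we reach long paths by unitarity.

We first set our notation, define our random connections, and solve the matrix model with the heat kernel action. We then construct the holonomies, compute the partition function, and show that the Wilson action is asymptotically equivalent to the heat kernel action. We conclude with the convergence theorem and the symmetries of the limit.

\section{The Gauge Theory of Quantum and Fuzzy Tori}

\subsection{Background: gauge fields and Wilson lines}

The rank $r\geq1$ and the coupling $g>0$ are fixed, and all constants may depend on them.

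\begin{notation}
We write $\e(y)=\exp(2i\pi y)$ and $\T=\R/\Z$. For an integer $n\geq2$, we set $\Z_n=\Z/n\Z$ and $\T_n=(\frac1n\Z)/\Z$. We also set $\Z_\infty=\Z$ and $\T_\infty=\T$. Elements of $\Z_n$ are represented by integers in $(-\frac n2,\frac n2]$.

Let $\Xi$ be the set of pairs $(n,\vartheta)$ such that either $n=\infty$ and $\vartheta\in\R$, or $n<\infty$ and $\vartheta=p/n$ with $p$ prime to $n$. A limit as $(n,\vartheta)\to(\infty,\theta)$ is taken along an arbitrary sequence in $\Xi$. Every $(\infty,\theta)$ is a limit of pairs with $n$ finite.
\end{notation}

For $(n,\vartheta)\in\Xi$, let $\A_{n,\vartheta}$ be the universal C*-algebra generated by unitaries $u,v$ with $uv=\e(\vartheta)vu$, and with $u^n=v^n=1$ if $n<\infty$. It is a fuzzy torus if $n<\infty$, and a quantum torus otherwise. Let $\B_{n,\vartheta}=M_r(\A_{n,\vartheta})$.

We identify $v$ with the function $\e$ on $\T_n$. The finite sums $\sum_{b\in\Z_n}f_bu^b$, with $f_b:\T_n\to M_r(\C)$ continuous, are then dense in $\B_{n,\vartheta}$, and $ufu^\ast=f(\cdot+\vartheta)$. The tracial state $\tau$ maps such a sum to the mean of $\frac1r\Tr f_0$ over $\T_n$. We write $\|a\|_2=\tau(a^\ast a)^{1/2}$. The dual action of $y\in\T_n^2$ is
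\begin{equation*}
\alpha^y(fu^b)=\e(by_1)f(\cdot+y_2)u^b.
\end{equation*}
In particular, conjugation by $u^av^b$ is $\alpha^{(-b\vartheta,a\vartheta)}$.

When $n<\infty$, we set $N=rn$ and identify $\B_{n,\vartheta}$ with $M_N(\C)$. Rows and columns are labelled by $i+ra$ modulo $N$, with $1\leq i\leq r$ and $a\in\Z_n$. The entry of $fu^b$ at $(i+ra,\,j+r(a+b))$ is $f_{ij}(a\vartheta)$, and its other entries vanish.

\begin{definition}
A \emph{path} is a Lipschitz map $\gamma=(\gamma_1,\gamma_2):[0,1]\to\R^2$ whose \emph{height} $\gamma_2$ is piecewise monotone, in the weak sense. A sequence of paths \emph{converges} when it converges uniformly, has bounded lengths, and there is one finite partition of $[0,1]$ on each interval of which all the heights are monotone in the same direction. A \emph{lattice path} is a path made of edges of $\frac1n\Z^2$. When $n<\infty$, the paths along which we take holonomies are lattice paths, or pieces of them.
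\end{definition}

Polygons are paths, and every path is a limit of lattice staircases.

\begin{definition}[\cite{AMNS}]
Let $n<\infty$. A \emph{gauge field} is a pair $V=(V_1,V_2)$ of unitaries of $\B_{n,\vartheta}$. The edge from $y$ to $y+e_j/n$ carries the unitary $\alpha^y(V_j)$, and the opposite edge carries its inverse. The \emph{holonomy} $\Hol(\gamma)$ of a lattice path is the product, from left to right, of the unitaries carried by its edges. The \emph{plaquette} is
\begin{equation*}
P=V_1\,\alpha^{e_1/n}(V_2)\,\alpha^{e_2/n}(V_1)^\ast\,V_2^\ast.
\end{equation*}
A unitary $h$ acts by the \emph{gauge transformation} $V_j\mapsto hV_j\alpha^{e_j/n}(h)^\ast$.
\end{definition}

\begin{definition}[\cite{IIKK,AMNS}]\label{Wilson-def}
If $a,b\in\Z$, and $\gamma$ is a path from $0$ to a point of $(-b\vartheta,a\vartheta)+\Z^2$, then the associated \emph{Wilson line} is
\begin{equation*}
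W(\gamma,u^av^b)=\tau\big(\Hol(\gamma)\,u^av^b\big).
\end{equation*}
\end{definition}

The condition on the endpoint makes Wilson lines gauge invariant. We will use the same definition for $n=\infty$, once holonomies are constructed.

\begin{definition}\label{measure-def}
Let $n<\infty$, and set
\begin{equation*}
t=\frac{4\pi^2g^2}{n^3},\qquad\varrho=\frac{N^3-N}{24}.
\end{equation*}
We endow $U(N)$ with the bi-invariant metric given by $\|X\|_{\HS}^2=\Tr(X^\ast X)$. Let $\Delta$ be its Laplacian, and let $\K_t$ be the convolution kernel of $\exp(t\Delta/2)$ with respect to the Haar probability measure. The \emph{heat kernel theory} and the \emph{Wilson theory} are the probability measures on gauge fields proportional, respectively, to
\begin{equation*}
\K_t(P)\,dV_1\,dV_2\quad\text{ and }\quad\exp\big(t^{-1}\Re\Tr P\big)\,dV_1\,dV_2.
\end{equation*}
The \emph{partition function} is $Z_{n,\vartheta}=\iint\K_t(P)\,dV_1\,dV_2$.
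\end{definition}

\begin{notation}\label{TEK-notation}
For $\vartheta=p/n$, we fix an integer $q$ with $pq\equiv1\bmod n$, and we set $\zeta=\e(q/n)$. Conjugation by $v^{-q}$ is $\alpha^{e_1/n}$, and conjugation by $u^q$ is $\alpha^{e_2/n}$. Therefore, if $T_1=V_1v^{-q}$ and $T_2=V_2u^q$, then
\begin{equation*}
P=\overline\zeta\,T_1T_2T_1^\ast T_2^\ast,
\end{equation*}
and gauge transformations conjugate $T_1$ and $T_2$ simultaneously. The Wilson theory is thus Expression (\ref{TEK-eq}).
\end{notation}

We record the standard character expansion. The irreducible characters $\chi_l$ of $U(N)$ are indexed by the shifted highest weights $l_1>\dots>l_N$ in $\Z+\frac{N-1}2$. A scalar $z$ acts in the corresponding representation as $z^{\sum l_j}$, and
\begin{equation*}
\K_t=e^{t\varrho}\sum_le^{-t|l|^2/2}\chi_l(1)\chi_l.
\end{equation*}
By Schur's relations, the Haar mean of $\chi_l(GT_1T_2T_1^\ast T_2^\ast)$ is $\chi_l(G)/\chi_l(1)^2$. Hence, for all $t'>0$ and $G\in U(N)$,
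\begin{equation}\label{character-eq}
\iint\K_{t'}(GP)\,dV_1\,dV_2=e^{t'\varrho}\sum_l\frac{\chi_l(G)}{\chi_l(1)}\prod_{j=1}^Ne^{-t'l_j^2/2}\,\e(-ql_j/n).
\end{equation}

\subsection{Random Connections on Fuzzy and Quantum Tori}

We begin with the component $A_1$.

\begin{notation}\label{loop-notation}
Let $\beta:\T\to\R^r$ be a standard Brownian bridge minus its mean over $\T$. The \emph{loop measure} $\ell$ on $C(\T,\R^r)$ is the image of $(2\pi g^2)^{-r/2}\,d\bar x\otimes\mathrm{Law}(\beta)$ by $(\bar x,\beta)\mapsto\bar x+g\beta$, where $\bar x\in\R^r$. Equivalently, $\ell$ is the integral over $y\in\R^r$ of the unnormalized measure of Brownian bridges from $y$ to $y$ in time $1$, with variance $g^2$ per unit time.

For $\vartheta\in\R$, let $\Loops_\vartheta$ be the open convex set of the loops $x$ such that
\begin{equation*}
\forall s\in\T\qquad x_1(s)<x_2(s)<\dots<x_r(s)<1+x_1(s+\vartheta).
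\end{equation*}
Let $\Loops_\vartheta^0=\{x\in\Loops_\vartheta:0\leq\sum_i\bar x_i<1\}$, where $\bar x$ is the mean of $x$, and let
\begin{equation*}
z(\vartheta)=\ell(\Loops_\vartheta^0).
\end{equation*}
\end{notation}

\begin{remark}\label{convex-rmk}
The boundary of a nonempty open convex subset $O$ of a separable Banach space is null for every Gaussian measure with full support. Indeed, fix $y\in O$. Gaussian measures are log-concave \cite{Bogachev}, so the measure of $y+\kappa(O-y)$ is a positive log-concave function of $\kappa>0$. It is therefore continuous, and these sets contain the closure of $O$ when $\kappa>1$.
\end{remark}

\begin{lemma}\label{loop-lemma}
The function $z$ is finite, strictly positive and continuous on $\R$. The normalized restriction of $\ell$ to $\Loops_\vartheta^0$ is continuous in $\vartheta$ for the total variation distance.
\end{lemma}

\begin{proof}
If $x\in\Loops_\vartheta^0$, then $\bar x_1<\dots<\bar x_r<1+\bar x_1$, so $\bar x$ lies in a bounded set which does not depend on $\vartheta$. Thus all the sets $\Loops_\vartheta^0$ lie in one set of finite measure. The measure $\ell$ is equivalent to a Gaussian measure with full support, and $\Loops_\vartheta^0$ contains a neighborhood of a constant loop, so $z(\vartheta)>0$.

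The closure of $\Loops_\theta$ is defined by the corresponding weak inequalities. Hence, as $\vartheta\to\theta$, the indicator function of $\Loops_\vartheta^0$ converges to that of $\Loops_\theta^0$ outside the boundary of $\Loops_\theta$. We conclude by Remark (\ref{convex-rmk}) and dominated convergence.
\end{proof}

We now define our connections, for quantum and fuzzy tori at once.

\begin{hypothesis}\label{connection-hyp}
Let $(n,\vartheta)\in\Xi$. Let $x$ be distributed according to the normalized restriction of $\ell$ to $\Loops_\vartheta^0$, and let $\omega$ be independent of $x$ and uniform in $[0,1]^r$. We regard $x(s)$ and $\omega$ as diagonal matrices. For $1\leq i\leq r$ and $a\in\Z$, we set
\begin{equation}\label{lambda-eq}
\lambda_{i+ra}(s)=a+x_i(s+a\vartheta).
\end{equation}
The condition $x\in\Loops_\vartheta$ means exactly that $(\lambda_k(s))_{k\in\Z}$ is strictly increasing for all $s$. We set $c_{0,ii}=0$. In all other cases, writing $d=\lambda_{j+rb}(s)-\lambda_i(s)$, we set
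\begin{equation*}
c_{b,ij}(s)=\frac{g}{|d|}\ \text{ if }n=\infty,\qquad c_{b,ij}(s)=\frac{g\pi}{n\,|\sin(\pi d/n)|}\ \text{ if }n<\infty.
\end{equation*}
These functions depend only on the class of $b$ in $\Z_n$, and $c_{-b,ji}(s+b\vartheta)=c_{b,ij}(s)$.

Given $x$ and $\omega$, let $(\xi_{b,ij})_{b\in\Z_n,\,1\leq i,j\leq r}$ be the centered Gaussian family of distributions on $\T$ such that $\xi_{-b,ji}(s+b\vartheta)=-\overline{\xi_{b,ij}(s)}$ and
\begin{equation}\label{cov-eq}
\E\big[\xi_{b,ij}(s)\,\xi_{b',i'j'}(s')\big]=-\delta_{b,-b'}\,\delta_{ij'}\,\delta_{ji'}\;c_{b,ij}(s)^2\,\delta(s'-s-b\vartheta).
\end{equation}
Thus $\xi_{b,ij}$ is $c_{b,ij}$ times a complex white noise. Our connection is given, for $y\in\R^2$, by
\begin{equation*}
A_1(y)=-2i\pi\,x(\cdot+y_2),\qquad A_2(y)=2i\pi\omega+\sum_{b\in\Z_n}\e(by_1)\,\xi_b(\cdot+y_2)\,u^b.
\end{equation*}
When $n<\infty$, the coefficients are restricted to $\T_n$, and $A_2(y)$ is only used for $y_1\in\frac1n\Z$.

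Fix a smooth even probability density $\psi$ supported in $[-1,1]$, and let $\psi_\varepsilon=\varepsilon^{-1}\psi(\cdot/\varepsilon)$. We set $\xi_b^\varepsilon=\psi_\varepsilon\ast\xi_b$ if $|b|\leq1/\varepsilon$, and $\xi_b^\varepsilon=0$ otherwise. Replacing $\xi$ with $\xi^\varepsilon$ gives skew-adjoint elements $A_2^\varepsilon(y)$ of $\B_{n,\vartheta}$. For a path $\gamma$, the unitary $\Hol^\varepsilon(\gamma)$ is the final value of the solution of
\begin{equation}\label{ODE-eq}
dH=H\big(A_1(\gamma)\,d\gamma_1+A_2^\varepsilon(\gamma)\,d\gamma_2\big),\qquad H(0)=1.
\end{equation}
\end{hypothesis}

When $n<\infty$, the regularization is removed by classical means. The intervals $[a\vartheta,a\vartheta+\frac1n]$, for $a\in\Z_n$, tile $\T$. So, along one vertical edge, the entries of $A_2$ above the diagonal are independent weighted white noises, and we solve Equation (\ref{ODE-eq}), with $A_2$ in place of $A_2^\varepsilon$, in the sense of Stratonovich. Let $V^A=(V_1^A,V_2^A)$ be the resulting holonomies along the edges from $0$ to $e_1/n$ and to $e_2/n$. Translating an edge by $y$ applies $\alpha^y$ to the equation, so the holonomy $\Hol(\gamma)$ of $A$ along any lattice path is that of the gauge field $V^A$.

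We use the Wong--Zakai theorem in the following form \cite[Chapters 14 and 15]{FV}. If a finite dimensional linear equation is driven by time and by independent Gaussian martingales with bounded deterministic rates, then the solutions driven by the mollified martingales converge in probability to the Stratonovich solution. This applies to each vertical edge, away from its ends. Within distance $\varepsilon$ of the ends, the integral of $\|A_2^\varepsilon\|$ is of order $\sqrt\varepsilon$ in mean. Therefore, for $n<\infty$ fixed, and given $x$ and $\omega$,
\begin{equation}\label{WZ-eq}
\lim_{\varepsilon\to0}\E\|\Hol^\varepsilon(\gamma)-\Hol(\gamma)\|_2^2=0.
\end{equation}

\subsection{Solution of the Matrix Model}

In this subsection $n<\infty$. We prove that $V^A$ is a sample of the heat kernel theory, up to a gauge transformation and an exponentially small error.

\begin{notation}
Let $\Alc$ be the set of strictly increasing sequences $(\lambda_k)_{k\in\Z}$ with $\lambda_{k+N}=\lambda_k+n$. It is an open convex subset of $\R^N$, on which the shift $(S\lambda)_k=\lambda_{k+1}$ acts freely. We set
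\begin{equation*}
D(\lambda)=\mathrm{diag}\big(\e(-\lambda_k/n)\big)_{1\leq k\leq N},\qquad\mathsf v(\lambda)=\prod_{k<l}|D(\lambda)_k-D(\lambda)_l|.
\end{equation*}
Let $\Pi$ be the cyclic permutation matrix with $\Pi D(\lambda)\Pi^\ast=D(S\lambda)$, so that $\Pi^r=u$. The quotient $\Alc/S$ is the set of regular conjugacy classes of $U(N)$. By Weyl's formula, the image of the Haar measure on it is $n^{-N}\mathsf v(\lambda)^2\,d\lambda$.

For $\lambda,\lambda'\in\Alc$, let $\mathsf B_{\lambda,\lambda'}$ be the unnormalized measure of Brownian bridges from $\lambda$ to $\lambda'$ in time $\frac1n$, with variance $g^2$ per unit time, \emph{restricted to the paths which stay in $\Alc$}.

Given such a path, let $M$ be the skew-adjoint matrix process with zero diagonal whose entries above the diagonal are independent, rotation invariant, complex Gaussian martingales with
\begin{equation}\label{M-eq}
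\E|dM_{kl}(s)|^2=\Big(\frac{g\pi}{n\sin(\pi(\lambda_l(s)-\lambda_k(s))/n)}\Big)^2ds.
\end{equation}
Let $d\Psi_s=\Psi_s\circ dM(s)$ with $\Psi_0=1$, and write $\Psi=\Psi_{1/n}$. Last, let $\Phi$ be an independent, uniformly distributed, diagonal unitary.
\end{notation}

\begin{lemma}\label{polar-lemma}
For all $\lambda,\lambda'\in\Alc$ and all continuous functions $f$ on $U(N)$,
\begin{multline*}
\frac{\mathsf v(\lambda)\mathsf v(\lambda')}{n^N}\int_{U(N)}f(T)\,\K_t\big(D(\lambda)^\ast\,TD(\lambda')T^\ast\big)\,dT\\
=e^{t\varrho}\sum_{m\in\Z}\int\E f(\Psi\Phi\Pi^m)\,d\mathsf B_{\lambda,S^m\lambda'}.
\end{multline*}
\end{lemma}

\begin{proof}
This is the skew product decomposition of Brownian motion on $U(N)$ \cite{Dyson,PR,HW}, which we recall in order to fix the constants. Write a regular unitary as $\Psi D\Psi^\ast$, with eigenangles $\varphi=-2\pi\lambda/n$. The metric is then $|d\varphi|^2+\sum_{k\neq l}|D_k-D_l|^2|(\Psi^\ast d\Psi)_{kl}|^2$. Since $\Delta_\varphi\mathsf v=-2\varrho\,\mathsf v$, we get
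\begin{equation}\label{Laplace-eq}
\Delta=\mathsf v^{-1}(\Delta_\varphi+2\varrho)\,\mathsf v+\sum_{k<l}|D_k-D_l|^{-2}\big(X_{kl}^2+Y_{kl}^2\big).
\end{equation}
Here $X_{kl}$ and $Y_{kl}$ are the left invariant vector fields, in the variable $\Psi$, given by $(E_{kl}-E_{lk})/\sqrt2$ and $i(E_{kl}+E_{lk})/\sqrt2$.

We run Brownian motion from $D(\lambda)$ up to time $t$, and rescale time to $[0,\frac1n]$. By Expression (\ref{Laplace-eq}), this process is $\Psi_sD(\lambda(s))\Psi_s^\ast$. The law of $\lambda(\cdot)$ is the Wiener measure with variance $g^2$, restricted to the paths in $\Alc$, and weighted by $e^{t\varrho}\mathsf v(\lambda(\frac1n))/\mathsf v(\lambda)$. Given $\lambda(\cdot)$, the process $\Psi_s$ is the one defined above. If $\lambda(\frac1n)=S^m\lambda'$, then the final value is $TD(\lambda')T^\ast$ with $T=\Psi\Phi\Pi^m$.

On the other hand, the final value has density $\K_t(D(\lambda)^\ast\,\cdot\,)$ for the Haar measure. Both sides of our formula are unchanged when $f$ is averaged over right multiplication by diagonal unitaries. By Weyl's formula, it therefore holds for almost every $\lambda'$.

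It remains to see that the right hand side is continuous in $\lambda'$. A bridge is an affine function plus a bridge from $0$ to $0$. By Remark (\ref{convex-rmk}), the indicator of the event that it stays in $\Alc$ is almost surely continuous in the endpoint, at any given endpoint. The law of $\Psi$ is continuous in the path $\lambda(\cdot)$, for the uniform norm. The sum over $m$ is locally dominated by a Gaussian series. This proves our lemma.
\end{proof}

\begin{theorem}\label{solution-thm}
Assume Hypothesis (\ref{connection-hyp}), with $n<\infty$. There are constants $C,\kappa>0$, which depend only on $r$ and $g$, such that, for every continuous gauge invariant function $f$,
\begin{equation*}
\Big|e^{-t\varrho}\iint f(V)\,\K_t(P)\,dV_1\,dV_2-z(\vartheta)\,\E f(V^A)\Big|\leq Ce^{-\kappa n^2}\sup|f|.
\end{equation*}
\end{theorem}

\begin{proof}
We regard $f$ as a function of $(T_1,T_2)$, as in Notation (\ref{TEK-notation}), and we diagonalize $T_1=D(\lambda)$ by Weyl's formula. The function $\K_t$ is central and invariant under inversion, and $\zeta D(\lambda)=D(\lambda-q)$. So
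\begin{equation*}
\K_t(P)=\K_t\big(D(\lambda)^\ast\,T_2D(\lambda-q)T_2^\ast\big).
\end{equation*}
Since $\mathsf v(\lambda-q)=\mathsf v(\lambda)$, Weyl's density is exactly the prefactor in Lemma (\ref{polar-lemma}). Thus
\begin{multline}\label{sector-eq}
e^{-t\varrho}\iint f\,\K_t(P)\,dV_1\,dV_2\\
=\sum_{m\in\Z}\int_{\Alc/S}d\lambda\int\E f\big(D(\lambda),\Psi\Phi\Pi^m\big)\,d\mathsf B_{\lambda,S^m\lambda-q}.
\end{multline}

\emph{The terms with $m\neq rq$.} The $N$ coordinates of $S^m\lambda-q-\lambda$ have sum $n(m-rq)$. By the Cauchy--Schwarz inequality, the mass of $\mathsf B_{\lambda,S^m\lambda-q}$ is at most
\begin{equation*}
\Big(\frac n{2\pi g^2}\Big)^{N/2}\exp\Big(-\frac{n^2(m-rq)^2}{2rg^2}\Big).
\end{equation*}
The volume of $\Alc/S$ is at most $n^N$. Hence these terms contribute at most $Ce^{-\kappa n^2}\sup|f|$.

\emph{The eigenvalues when $m=rq$.} We define $x_i$ on $[a\vartheta,a\vartheta+\frac1n]$ by Expression (\ref{lambda-eq}), with $0\leq s\leq\frac1n$. Since $q\vartheta\equiv\frac1n$ modulo $1$, the next interval on $\T$ is the one indexed by $a+q$. The boundary condition
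\begin{equation*}
\lambda_{i+ra}(1/n)=\lambda_{i+r(a+q)}(0)-q
\end{equation*}
says precisely that $x_i$ is continuous at the common endpoint of these two intervals. So the $N$ bridges are glued into $r$ loops. By the Markov property, the integral of the bridge measures over $\lambda\in\Alc$ is the restriction of $\ell$ to $\Loops_\vartheta$.

The shift $S$ maps $x$ to $(x_2,\dots,x_r,1+x_1(\cdot+\vartheta))$, so it adds $1$ to $\sum_i\bar x_i$. It preserves $\ell$. It also preserves the integrand, because it conjugates the pair $(D(\lambda),\Psi\Phi\Pi^m)$ by $\Pi$, in law. We may therefore integrate over the fundamental domain $\Loops_\vartheta^0$, whose mass is $z(\vartheta)$.

\emph{The gauge field when $m=rq$.} The entry of $v^{-q}$ in row $i+ra$ is $\e(-a/n)$, and $\Pi^{rq}=u^q$. So $V_1=\e(-x/n)=V_1^A$, and $V_2=\Psi\Phi$.

Define $\omega_i\in[0,1)$ by $\e(\omega_i)=\prod_a\Phi_{i+ra}$; the vector $\omega$ is uniform. For each $i$, the automorphism $\alpha^{e_2/n}$ permutes the diagonal entries $i+ra$ in a single cycle. Hence there is a diagonal unitary $h$, which depends only on $\Phi$, such that $h\Phi\,\alpha^{e_2/n}(h)^\ast=\e(\omega/n)$. The gauge transformation $h$ fixes $V_1$, and maps $V_2$ to $h\Psi h^\ast\e(\omega/n)$. This is the final value of $H_s=h\Psi_sh^\ast\e(\omega s)$, which solves
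\begin{equation*}
dH=H\circ(2i\pi\omega\,ds+dM'),\qquad dM'=\e(-\omega s)\,h\,dM\,h^\ast\,\e(\omega s).
\end{equation*}
Given $x$ and $\Phi$, the process $M'$ has the law of $M$, by rotation invariance. By Expressions (\ref{cov-eq}) and (\ref{M-eq}), this is the equation which defines $V_2^A$. So the term $m=rq$ of Expression (\ref{sector-eq}) equals $z(\vartheta)\E f(V^A)$.
\end{proof}

\section{The Continuum Limit}

\subsection{Holonomies on Quantum Tori}

In this subsection we fix $\theta\in\R$, $x\in\Loops_\theta$ and $\omega$. Expectations are taken over $\xi$ only. Note that $x\in\Loops_\vartheta$ for all $\vartheta$ close to $\theta$.

\begin{lemma}\label{c-lemma}
There exists $C_x>0$ such that $c_{b,ij}\leq C_x/(1+|b|)$ for all $b,i,j$, and all $(n,\vartheta)\in\Xi$ with $\vartheta$ close enough to $\theta$. For fixed $b,i,j$, the function $c_{b,ij}$ converges uniformly, as $(n,\vartheta)\to(\infty,\theta)$, to the continuous function associated with $(\infty,\theta)$.
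\end{lemma}

\begin{proof}
By compactness of $\T$, there is $\kappa>0$ such that $\lambda_{k+1}-\lambda_k\geq\kappa$ for all $k$, and all $\vartheta$ close to $\theta$. If $n<\infty$ and $(b,j)\neq(0,i)$, then
\begin{equation*}
\mathrm{dist}(\lambda_{j+rb}-\lambda_i,n\Z)\geq\kappa\,\mathrm{dist}(j+rb-i,N\Z)\geq\kappa\,\frac{1+|b|}2.
\end{equation*}
Moreover $n|\sin(\pi d/n)|\geq2\,\mathrm{dist}(d,n\Z)$ for all $d\in\R$. This gives the bound, and the case $n=\infty$ is the same with $\{0\}$ in place of $n\Z$ and $N\Z$. The convergence follows from the uniform continuity of $x$.
\end{proof}

The next lemma is our main estimate. Its point is that $\varepsilon$, $\varepsilon'$ and $1/n$ may tend to zero at unrelated speeds.

\begin{lemma}\label{Cauchy-lemma}
Along any sequence for which $(n,\vartheta)\to(\infty,\theta)$, the paths $\gamma$ converge to a path $\gamma^\infty$, and $\varepsilon,\varepsilon'>0$ tend to $0$, we have
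\begin{equation*}
\E\big\|\Hol^\varepsilon(\gamma)-\Hol^{\varepsilon'}(\gamma)\big\|_2^2\longrightarrow0.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\sigma^2=\sum_{b\in\Z}C_x^2(1+|b|)^{-2}$, and choose $L\in(0,\frac14)$ with $4r^2\sigma^2L\leq\frac12$. Holonomies are unitary, they are multiplicative under concatenation, and they are inverted when a path is reversed. So we may cut our paths into a fixed number of pieces and treat each piece separately. We thus assume that $\gamma_2$ is nondecreasing, with range an interval $I$ of length at most $L$.

\emph{Removal of the diagonal part.} For $y\in[0,1]$ and $s\in\T$, let
\begin{equation*}
\Lambda(y,s)=\e\Big(\omega\,(\gamma_2(y)-\gamma_2(0))-\int_0^yx(s+\gamma_2)\,d\gamma_1\Big),
\end{equation*}
which is a diagonal unitary matrix. Then $\Hol^\varepsilon(\gamma)=Y^\varepsilon\Lambda(1,\cdot)$, where
\begin{equation}\label{Dyson-eq}
Y^\varepsilon=\sum_{m\geq0}Y_m^\varepsilon,\qquad Y_m^\varepsilon=\int_{h_1<\dots<h_m\text{ in }I}B^\varepsilon(h_1)\cdots B^\varepsilon(h_m)\,dh.
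\end{equation}
The element $B^\varepsilon(h)$ is skew-adjoint, and the entry $(i,j)$ of its coefficient of $u^b$ is the function $s\mapsto\phi_{b,ij}(h,s)\,\xi^\varepsilon_{b,ij}(s+h)$, with
\begin{equation*}
\phi_{b,ij}(h,s)=\e(b\gamma_1(y))\,\Lambda_i(y,s)\,\overline{\Lambda_j(y,s+b\vartheta)},\qquad y=\min\gamma_2^{-1}(h).
\end{equation*}
These phases have modulus one and do not depend on $\varepsilon$.

Our paths converge uniformly with bounded lengths, and $x$ is continuous, so $\Lambda$ converges uniformly. All but countably many heights in the range of $\gamma_2^\infty$ have a single preimage. Whenever $h$ tends to such a height, $\phi_{b,ij}(h,\cdot)$ converges uniformly to the corresponding phase for $\gamma^\infty$, which is continuous in $s$.

\emph{The Wick expansion.} We expand $\E\,\tau\big(Y_m^\varepsilon(Y_{m'}^{\varepsilon'})^\ast\big)$, which vanishes unless $m+m'=2k$ is even. Up to a sign, it is an integral over heights
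\begin{equation}\label{order-eq}
h_1<\dots<h_m,\qquad h_{m+1}>\dots>h_{2k}\qquad\text{in }I,
\end{equation}
of a mean over $s\in\T_n$, of a sum over exponents $b_1,\dots,b_{2k}$ and over at most $r^{2k}$ choices of matrix indices. Set $a_l=b_1+\dots+b_{l-1}$. The $l$-th factor is a phase, evaluated at $(h_l,s+a_l\vartheta)$, times a noise, evaluated at $s+h_l+a_l\vartheta$.

By Wick's formula, the expectation is a sum over the $(2k-1)!!\leq2^kk!$ pairings of the factors. By Expression (\ref{cov-eq}), a pair $l<l'$ contributes zero unless $b_{l'}=-b_l$ and the matrix indices of the two factors are transposed. In that case, its contribution has modulus at most
\begin{equation}\label{pair-eq}
\frac{C_x^2}{(1+|b_l|)^2}\;\widetilde\psi\big(h_{l'}-h_l+(a_{l'}-a_{l+1})\vartheta\big).
\end{equation}
Here $\widetilde\psi$ is one of $\psi_\varepsilon\ast\psi_\varepsilon$, $\psi_\varepsilon\ast\psi_{\varepsilon'}$ and $\psi_{\varepsilon'}\ast\psi_{\varepsilon'}$. It is an even probability density on $\T$, whose support shrinks to $0$.

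To bound the integral, we integrate the height $h_{l'}$ of the second member of each pair over all of $\T$, which removes $\widetilde\psi$. The $k$ remaining heights still form two ordered chains, of lengths $k_1$ and $k-k_1$. Their volume is at most $L^k/(k_1!(k-k_1)!)\leq(2L)^k/k!$. Summing over pairings, indices and exponents, the absolute values of all the terms add up to at most
\begin{equation}\label{dominated-eq}
2^kk!\cdot r^{2k}\sigma^{2k}\cdot\frac{(2L)^k}{k!}\leq2^{-k}.
\end{equation}
For $\varepsilon=\varepsilon'$ and $m=m'$, this shows that the series (\ref{Dyson-eq}) converges in quadratic mean. So $\E\,\tau(Y^\varepsilon(Y^{\varepsilon'})^\ast)$ is the sum of all these terms. They are dominated by one summable family along our whole sequence.

\emph{The limit of each term.} Fix $m$, $m'$, the pairing, the matrix indices, and the integers $b_l$ for the first members of the pairs. Far enough along the sequence, these integers are not affected by the cutoffs. For each pair $l<l'$, we replace $h_{l'}$ with the variable $w_l\in\T$ which is the argument of $\widetilde\psi$ in Expression (\ref{pair-eq}). By Lemma (\ref{c-lemma}), the contribution of this pair is
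\begin{equation*}
-\big(c_{b_l,ij}(s+h_l+a_l\theta)^2+o(1)\big)\,\widetilde\psi(w_l),
\end{equation*}
uniformly, where $c$ is now associated with $(\infty,\theta)$.

It remains to examine the constraints (\ref{order-eq}). Consider a constraint which compares members of two different pairs, or which compares a height with an endpoint of $I$. For almost every value of the $k$ first heights, it is eventually constant on the support of the variables $w_l$, with a value determined by $\theta$ and $\gamma^\infty$. For almost every such value, the phases converge as well.

The only other constraints compare two consecutive factors which are paired together. In that case $l'=l+1$, so $a_{l'}-a_{l+1}=0$, and the constraint prescribes the sign of $w_l$. As $\widetilde\psi$ is even, it contributes the factor $\frac12$.

Last, the mean over $\T_n$ converges to the mean over $\T$. By bounded convergence, our term has a limit which \emph{does not depend on the sequences $\varepsilon$ and $\varepsilon'$}.

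By Expression (\ref{dominated-eq}), the same is true of $\E\,\tau(Y^\varepsilon(Y^{\varepsilon'})^\ast)$. Choosing $\varepsilon'=\varepsilon$, we see that this limit is $1$, because $Y^\varepsilon$ is unitary. Hence
\begin{equation*}
\E\|Y^\varepsilon-Y^{\varepsilon'}\|_2^2=2-2\,\Re\,\E\,\tau\big(Y^\varepsilon(Y^{\varepsilon'})^\ast\big)\longrightarrow0.\qedhere
\end{equation*}
\end{proof}

We can now define Yang--Mills theory on a quantum torus. Let $\B_{\infty,\theta}''$ be the von Neumann algebra generated by $\B_{\infty,\theta}$ in the GNS representation of $\tau$.

\begin{theorem-definition}\label{YM-def}
Assume Hypothesis (\ref{connection-hyp}) for $(\infty,\theta)$. For every path $\gamma$, there exists a random unitary $\Hol(\gamma)\in\B_{\infty,\theta}''$ such that
\begin{equation*}
\lim_{\varepsilon\to0}\E\|\Hol^\varepsilon(\gamma)-\Hol(\gamma)\|_2^2=0,
\end{equation*}
both given $(x,\omega)$ and unconditionally. The holonomy of a concatenation is almost surely the product of the holonomies. We call the law of this family the \emph{Yang--Mills measure} of rank $r$ and coupling $g$ on the quantum torus $\A_\theta=\A_{\infty,\theta}$.
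\end{theorem-definition}

\begin{proof}
We apply Lemma (\ref{Cauchy-lemma}) with $(n,\vartheta)=(\infty,\theta)$ and $\gamma$ constant along the sequence. The unitary group of $\B_{\infty,\theta}''$ is complete for $\|\cdot\|_2$, and its product is continuous. We remove the conditioning by bounded convergence.
\end{proof}

\begin{lemma}\label{conditional-lemma}
Let $(n,\vartheta)\to(\infty,\theta)$. Given $x$ and $\omega$, any finite family of variables $\tau(\Hol(\gamma)u^av^b)$, with $a,b$ fixed and $\gamma\to\gamma^\infty$, converges in law to the corresponding family for $(\infty,\theta)$ and the paths $\gamma^\infty$.
\end{lemma}

\begin{proof}
For each $(n,\vartheta)$, the holonomy is the limit of $\Hol^{\varepsilon'}(\gamma)$ as $\varepsilon'\to0$, by Expression (\ref{WZ-eq}) or by Theorem-Definition (\ref{YM-def}). Lemma (\ref{Cauchy-lemma}) holds along arbitrary sequences, so
\begin{equation*}
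\lim_{\varepsilon\to0}\ \limsup_{(n,\vartheta)\to(\infty,\theta)}\E\|\Hol(\gamma)-\Hol^\varepsilon(\gamma)\|_2^2=0.
\end{equation*}
It is therefore enough to prove the lemma for $\Hol^\varepsilon$, with $\varepsilon$ fixed.

Let $n>2/\varepsilon$. For $0<b\leq1/\varepsilon$, and for $b=0$ with $i<j$, we write $\xi_{b,ij}=c_{b,ij}\eta_{b,ij}$, using the same independent complex white noises $\eta_{b,ij}$ along the whole sequence. The other coefficients which occur are determined by skew-adjointness. By Lemma (\ref{c-lemma}), the finitely many functions $\xi_b^\varepsilon$ then converge uniformly, in probability.

We expand the solution of Equation (\ref{ODE-eq}) in iterated integrals. When the $\xi_b^\varepsilon$ stay bounded, the $m$-th term has norm at most $C^m/m!$. It is a polynomial in $u$ and $u^\ast$ of degree at most $m/\varepsilon$, whose coefficients are continuous functions on $\T$ which converge uniformly. For $n$ large, the trace of its product with $u^av^b$ is the mean over $\T_n$ of one such function, multiplied by a character, and so it converges. Thus $\tau(\Hol^\varepsilon(\gamma)u^av^b)$ converges in probability.
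\end{proof}

\subsection{Convergence of the Partition Functions}

\begin{notation}
For $(a,b)\in\Z^2$, write $d=a+b\theta$. We set
\begin{equation*}
\mathsf y_\theta(a,b)=\frac1{\sqrt{2\pi g^2d^3}}\exp\Big(-\frac{b^2}{2g^2d}\Big)\ \text{ if }d>0,\qquad\mathsf y_\theta(a,b)=0\ \text{ otherwise.}
\end{equation*}
\end{notation}

The exponent is the action of a constant curvature connection on a module of dimension $d$ and Chern number $b$. The series below is thus a sum over the critical points of the action described in \cite{Rieffel90}. Up to normalization, it is the series proposed in \cite{PS1}.

\begin{theorem}\label{Z-thm}
If $(n,\vartheta)\to(\infty,\theta)$ with $n$ finite, then
\begin{equation*}
\lim Z_{n,\vartheta}=e^{\pi^2g^2r^3/6}\,z(\theta)>0.
\end{equation*}
Moreover, for every $\theta\in\R$, we have the absolutely convergent expansion
\begin{equation}\label{instanton-eq}
z(\theta)=\sum_{k\geq1}\frac{(-1)^{r-k}}{k!}\sum_{\substack{a_1+\dots+a_k=r\\ b_1+\dots+b_k=0}}\ \prod_{j=1}^k\mathsf y_\theta(a_j,b_j).
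\end{equation}
\end{theorem}

\begin{proof}
The first assertion follows from Theorem (\ref{solution-thm}) with $f=1$, from Lemma (\ref{loop-lemma}), and from $t\varrho\to\pi^2g^2r^3/6$.

By Expression (\ref{character-eq}), $e^{-t\varrho}Z_{n,\vartheta}$ is the $N$-th elementary symmetric function of the numbers $e^{-tl^2/2}\e(-ql/n)$, for $l\in\Z+\frac{N-1}2$. If $\mathsf p_M$ is the sum of their $M$-th powers, then Newton's identities give
\begin{equation*}
e^{-t\varrho}Z_{n,\vartheta}=\sum_{k\geq1}\frac{(-1)^{N-k}}{k!}\sum_{\substack{M_1+\dots+M_k=N\\ M_j\geq1}}\ \prod_{j=1}^k\frac{\mathsf p_{M_j}}{M_j}.
\end{equation*}
The relations $b=Mq-mn$ and $M=an+bp$ define a bijection $(M,m)\mapsto(a,b)$ of $\Z^2$, with $M/n=a+b\vartheta$. By Poisson's summation formula,
\begin{align*}
\frac{\mathsf p_M}M&=\sqrt{\frac{2\pi}{M^3t}}\sum_{m\in\Z}(-1)^{(N-1)m}\exp\Big(-\frac{2\pi^2(Mq/n-m)^2}{Mt}\Big)\\
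&=\sum_{m\in\Z}(-1)^{(N-1)m}\,\mathsf y_\vartheta(a,b).
\end{align*}

In the resulting expansion, $\sum b_j=n(rq-\sum m_j)$ is a multiple of $n$. The terms with $\sum b_j=0$ are those for which $\sum a_j=r$ and $\sum m_j=rq$. Their sign is $(-1)^{N-k+(N-1)rq}$. This equals $(-1)^{r-k}$: it is clear if $r$ is even, and if $r$ is odd it holds because $(n-1)(q+1)$ is even.

Every factor has $0<a+b\vartheta\leq r$. So $|a|\leq r+|b\vartheta|$, and $\mathsf y_\vartheta(a,b)\leq C\exp(-b^2/(4rg^2))$. The whole expansion is thus dominated by one summable family, as long as $\vartheta$ stays bounded. The terms with $|\sum b_j|\geq n$ therefore disappear in the limit. Each $\mathsf y_\vartheta(a,b)$ is continuous in $\vartheta$, and we obtain Expression (\ref{instanton-eq}).
\end{proof}

\begin{remark}
In rank one, $\sqrt{2\pi g^2}\,z(\theta)$ is the probability that $\max_s(\beta(s)-\beta(s+\theta))<1/g$. For $0<\theta<1$, this Gaussian process has constant variance $\theta(1-\theta)$. By the Gaussian concentration inequality,
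\begin{equation*}
\lim_{g\to0}g^2\log\big(1-\sqrt{2\pi g^2}\,z(\theta)\big)=-\frac1{2\theta(1-\theta)}.
\end{equation*}
So the partition function, as a function of the coupling, determines the isomorphism class of the quantum torus, through an effect which is smaller than every power of $g$.
\end{remark}

\subsection{The Wilson Action}

The two weights of Definition (\ref{measure-def}) are close on most plaquettes. However, they are integrated against the law of a commutator, which is singular. The next lemma shows that this costs only a factor $\exp(O(n\log n))$, which concentration of measure absorbs.

\begin{lemma}\label{Wilson-lemma}
If $(n,\vartheta)\to(\infty,\theta)$ with $n$ finite, then the total variation distance between the Wilson theory and the heat kernel theory tends to $0$.
\end{lemma}

\begin{proof}
In this proof $n$ is large, and $C,\kappa>0$ do not depend on $n$. Let $J$ be the law of $P$ when $V_1$ and $V_2$ are independent and Haar distributed. Let $t'=n^{-20}$. Since $|\chi_l|\leq\chi_l(1)$, Expression (\ref{character-eq}) bounds the density of $J\ast\K_{t'}$:
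\begin{equation}\label{J-eq}
J\ast\K_{t'}\leq e^{t'\varrho}\Big(\sum_{l\in\Z+\frac{N-1}2}e^{-t'l^2/2}\Big)^N\leq e^{Cn\log n}.
\end{equation}

\emph{The heat kernel.} For $H$ self-adjoint, with eigenvalues $h_k$ and $\|H\|_{\HS}\leq2$, we set
\begin{equation*}
\mathsf j(H)=\prod_{k<l}\frac{\sin((h_k-h_l)/2)}{(h_k-h_l)/2},\qquad\Q_s(e^{iH})=\frac{\mathrm{vol}(U(N))\,e^{s\varrho}}{(2\pi s)^{N^2/2}}\,\frac{e^{-\|H\|_{\HS}^2/2s}}{\mathsf j(H)}.
\end{equation*}
The Jacobian of the exponential map is $\mathsf j^2$. We have $\mathrm{vol}(U(N))\leq C^{N^2}$ and $-CN\|H\|_{\HS}^2\leq\log\mathsf j\leq0$. On central functions, Expression (\ref{Laplace-eq}) reads $\Delta=\mathsf j^{-1}(\Delta_H+2\varrho)\,\mathsf j$, with $\Delta_H$ the flat Laplacian. So $\Q_s$ is an exact solution of the heat equation.

Let $\chi$ be a fixed smooth cutoff function of $\|H\|_{\HS}$, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. Then $\chi\Q_s$ tends to the Dirac mass at the identity as $s\to0$. The function $(\partial_s-\frac12\Delta)(\chi\Q_s)$ is supported where $\|H\|_{\HS}\geq1$. For $s\leq t$, it is bounded by $C^{N^2}s^{-N^2/2-1}e^{-1/2s}\leq e^{-\kappa n^3}$. By Duhamel's formula,
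\begin{equation}\label{parametrix-eq}
\sup|\K_t-\chi\Q_t|\leq e^{-\kappa n^3}.
\end{equation}

\emph{Concentration.} Let
\begin{equation*}
R(H)=\log\mathsf j(H)+t^{-1}\Tr\big(\cos H-1+H^2/2\big).
\end{equation*}
On the convex set where the operator norm satisfies $\|H\|\leq2n^{-7/8}$, we have $|R|\leq Cn^{1/2}$. On this set, the gradient of $R$ has Hilbert--Schmidt norm at most $C\sqrt N(N\|H\|+\|H\|^3/t)\leq Cn^{7/8}$.

Let $\mu$ be the Gaussian probability measure proportional to $e^{-\|H\|_{\HS}^2/2t}\,dH$. Under $\mu$, the mean of $\|H\|$ is $O(\sqrt{Nt})=O(1/n)$. Moreover, a function with Lipschitz constant $L$ deviates from its median by more than $y$ with probability at most $2e^{-y^2/(2tL^2)}$. We apply this to $\|H\|$, and to an extension of $R$ from the above convex set with the same Lipschitz constant, whose median we denote by $m_n$. We find that $|m_n|\leq Cn^{1/2}$ and that, for each fixed $\eta>0$,
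\begin{equation}\label{concentration-eq}
\mu\Big(\|H\|>\tfrac12n^{-7/8}\ \text{ or }\ |R-m_n|>\tfrac\eta2\Big)\leq e^{-\kappa n^{5/4}},
\end{equation}
where $\kappa$ now depends on $\eta$.

\emph{Comparison of the weights.} We normalize the Wilson weight as
\begin{equation*}
\mathsf w(G)=\frac{\mathrm{vol}(U(N))\,e^{t\varrho-m_n}}{(2\pi t)^{N^2/2}}\exp\Big(\frac{\Re\Tr G-N}t\Big).
\end{equation*}
Let $\mathscr N=\{e^{iH}:\|H\|_{\HS}^2\leq n^{-19/20}\}$. The prefactors in $\mathsf w$ and $\Q_t$ are at most $e^{Cn^2\log n}$, and $1-\cos h\geq2h^2/\pi^2$ on $[-\pi,\pi]$. So, outside $\mathscr N$, both $\mathsf w$ and $\K_t$ are at most $\exp(-\kappa n^{41/20})$. On $\mathscr N$, we have
\begin{equation}\label{ratio-eq}
\mathsf w=\Q_t\,e^{R-m_n},\qquad|R-m_n|\leq Cn^{11/10}.
\end{equation}

Let $\mathscr E$ be the subset of $\mathscr N$ where $\|H\|>n^{-7/8}$ or $|R-m_n|>\eta$, and let $\mathscr E'$ be its $n^{-5}$-neighborhood for the Hilbert--Schmidt norm. The set $\mathscr E'$ lies in the image of the event in Expression (\ref{concentration-eq}). Since $\Q_t\,dG=e^{t\varrho}\,\mathsf j\,d\mu$, we get $\int_{\mathscr E'}\Q_t\,dG\leq Ce^{-\kappa n^{5/4}}$.

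Near $\mathscr N$, the function $\log\Q_t$ is $Cn^3$-Lipschitz. Also $\int\|G-1\|_{\HS}^2\,\K_{t'}(G)\,dG\leq N^2t'$, so $\K_{t'}$ gives mass at least $\frac12$ to the ball of radius $n^{-5}$. Hence $\Q_t1_{\mathscr E}\leq4\,(\Q_t1_{\mathscr E'})\ast\K_{t'}$. By Expression (\ref{J-eq}),
\begin{equation*}
\int_{\mathscr E}\Q_t\,dJ\leq\exp\big(Cn\log n-\kappa n^{5/4}\big).
\end{equation*}

As $\frac54>\frac{11}{10}$, Expressions (\ref{parametrix-eq}) and (\ref{ratio-eq}) now show that the contribution of $\mathscr E$ to both integrals tends to $0$, and that
\begin{equation*}
\int|\mathsf w-\K_t|\,dJ\leq(e^\eta-1)Z_{n,\vartheta}+o(1).
\end{equation*}
Since $\eta$ is arbitrary, and $Z_{n,\vartheta}$ has a finite, strictly positive limit by Theorem (\ref{Z-thm}), our lemma follows.
\end{proof}

\subsection{Convergence of the Gauge Theories}

We now arrive at our main theorem.

\begin{theorem}\label{main-thm}
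Let $\theta\in\R$, $r\geq1$ and $g>0$, and let $(n,\vartheta)\to(\infty,\theta)$ in $\Xi$. For $n<\infty$, endow the gauge fields on the fuzzy torus $\A_{n,\vartheta}$ with either the Wilson theory or the heat kernel theory. For $n=\infty$, use the Yang--Mills measure on $\A_\vartheta$.

For $1\leq j\leq k$, let $a_j,b_j\in\Z$ be fixed, and let $\gamma^j$ be paths from $0$ to $(-b_j\vartheta,a_j\vartheta)+\Z^2$ which converge to a path $\gamma^{j,\infty}$. Then the random vector
\begin{equation*}
\big(W(\gamma^j,u^{a_j}v^{b_j})\big)_{1\leq j\leq k}
\end{equation*}
converges in law, and with all its moments, to $\big(W(\gamma^{j,\infty},u^{a_j}v^{b_j})\big)_{1\leq j\leq k}$ under the Yang--Mills measure on $\A_\theta$.
\end{theorem}

\begin{proof}
Wilson lines are continuous gauge invariant functions of modulus at most $1$, so it is enough to prove the convergence in law. When $n<\infty$, Lemma (\ref{Wilson-lemma}) allows us to use the heat kernel theory. By Theorem (\ref{solution-thm}), and since $z(\vartheta)\to z(\theta)>0$, we may then replace this theory with the law of $V^A$.

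In all cases, we are left with the connections of Hypothesis (\ref{connection-hyp}). By Lemma (\ref{loop-lemma}), the law of $(x,\omega)$ converges in total variation. By Lemma (\ref{conditional-lemma}), the conditional law of our vector converges, for every $x\in\Loops_\theta$ and every $\omega$. We conclude by bounded convergence.
\end{proof}

The case $n=\infty$ of Theorem (\ref{main-thm}) states that the Yang--Mills measure is continuous in the deformation parameter and in the paths. The case $\vartheta=1/n$ states that the gauge theory of the clock and shift matrices converges to the theory on the classical torus.

\begin{remark}
Horizontal Wilson lines only involve $x$, so their joint law is explicit. If $\gamma$ is the segment from $0$ to $(m-b\theta,0)$, with $m,b\in\Z$, then
\begin{equation*}
W(\gamma,v^b)=\frac1r\sum_{i=1}^r\int_\T\e\big(bs-(m-b\theta)\,x_i(s)\big)\,ds.
\end{equation*}
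\end{remark}

Our construction singles out one direction of the torus, but the matrix model does not. We conclude by transferring its symmetries to the limit. The group $SL_2(\Z)$ is generated by $L(y)=(-y_2,y_1)$ and $L(y)=(y_1+y_2,y_2)$. To these two maps we associate, respectively, the automorphisms $\varsigma:(u,v)\mapsto(v,u^\ast)$ and $\varsigma:(u,v)\mapsto(uv^\ast,v)$ of $\A_\theta$. They satisfy $\varsigma\circ\alpha^y=\alpha^{Ly}\circ\varsigma$.

\begin{corollary}
For each of these two pairs $(L,\varsigma)$, the families $\big(\tau(\Hol(L\gamma)\varsigma(w))\big)$ and $\big(W(\gamma,w)\big)$, indexed by the Wilson lines along polygons, have the same law under the Yang--Mills measure.
\end{corollary}

\begin{proof}
The same formulas define automorphisms of $\B_{n,\vartheta}$ for $n<\infty$, after multiplying $uv^\ast$ by $\e(1/2n)$ if its $n$-th power is $-1$. Given a gauge field $V$, let $V_j'$ be the image by $\varsigma^{-1}$ of the holonomy of $V$ along a shortest lattice path from $0$ to $Le_j/n$. The map $V\mapsto V'$ preserves the product of the Haar measures. It also preserves the conjugacy class of the plaquette, since all automorphisms of $M_N(\C)$ are inner. So it preserves the heat kernel theory.

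We approximate each side of a polygon $\gamma$ by a staircase which is monotone in both coordinates. The corresponding Wilson line of $V'$ is a Wilson line of $V$, with the monomial $\varsigma(w)$, along a lattice path which converges to $L\gamma$. We apply Theorem (\ref{main-thm}) to both descriptions.
\end{proof}

\end{document}
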